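\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact Hill surface in the NMSSM\\ and in general supersymmetric Yukawa theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At large Yukawa couplings the solutions of the one--loop renormalisation
group equations of the NMSSM accumulate near a Hill surface, which has been
described by numerical fits and by implicit integral conditions. We show that
this surface is the unit sphere of a norm. For any cubic superpotential, with
any flavour mixing and with gauge terms that are negligible or common to all
couplings, the wave--function renormalisation is given by the resolvent of an
explicit operator. This operator is linear in the Yukawa tensor, and its norm
runs exactly as a single Yukawa coupling does. For the NMSSM couplings $h_t$,
$\lambda$ and $\varkappa$ we keep all gauge terms. We prove that the allowed
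region is convex and that the running couplings are products of powers of
Stieltjes functions. The Hill surface is then determined by explicit
polynomial inequalities. Every solution approaches it at the sharp rate
$1/\max_jY_j(0)$, whatever the ratios of the initial couplings. Approximate
solutions with a proved error bound are also given.
\end{abstract}

\section{Introduction}

A Yukawa coupling that is large at the Grand Unification scale $M_X$ takes an
almost universal value at low energies \cite{Hill}. In the Minimal
Supersymmetric Standard Model (MSSM) at small $\tan\beta$, this can be read
off from the one--loop solution
\begin{equation}
Y_t(t)=\frac{Y_t(0)E_t(t)}{1+6Y_t(0)F_t(t)}\,,\qquad
Y_t=\frac{h_t^2}{(4\pi)^2}\,,\qquad t=\ln\frac{M_X^2}{q^2}\,,
\label{one}
\end{equation}
where $E_t$ and $F_t$ depend only on the gauge couplings. This formula gives
the allowed range of the low--energy coupling. It shows that the edge of the
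range is approached as $1/Y_t(0)$. It also shows that the only singularity in
$Y_t(0)$ lies on the negative axis.

With several large couplings the edge becomes a surface, called the Hill
surface. Nevzorov and Trusov \cite{NT} studied it in the nonminimal model
(NMSSM), where the singlet couplings $\lambda$ and $\varkappa$ run together
with $h_t$. They found numerically that the solutions gather near this
surface, and fitted the relevant part of it by
\begin{equation}
\rho_t+0.72\rho_\lambda+0.33\rho_\varkappa=0.98\,,\qquad
\rho_j=h_j^2/g_3^2\,.
\label{fit}
\end{equation}
They also located the quasi--fixed point on the surface and found that it
attracts solutions only with the exponent $0.085$. At realistic couplings the
useful prediction is therefore that the solution lies near the surface, rather
than at that point. Their approximate solution reproduces this picture, with
an error of about $20\%$ in $\varkappa^2$.

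The closest exact results are those of Auberson and Moultaka \cite{AM}. They
rewrote equations of this type as integral equations, and proved that
iteration converges under a smallness condition on the initial values. They
also obtained a tower of necessary conditions for the absence of a Landau
pole, whose limit is an implicit necessary and sufficient condition. The
method was applied to quasi--fixed points in the MSSM \cite{KM} and the NMSSM
\cite{MMR}, and to the domains free of Landau poles in models with $R$--parity
violation \cite{MM}. In these works each squared coupling runs
multiplicatively, so that general flavour mixing is not covered. The
convexity of related invariant surfaces, in variables corresponding to the
squared couplings, has been studied for autonomous Lotka--Volterra systems
\cite{ZZ,Ba}.

Here we find what replaces each of the three properties of (\ref{one}).
Section 3 treats an arbitrary cubic superpotential. We solve its one--loop
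equations by a resolvent, and show that (\ref{one}) holds exactly for a
certain norm of the Yukawa tensor when the gauge terms are common to all
couplings. For unequal gauge terms it becomes a two--sided bound. Sections
4--7 treat the system of \cite{NT} with all its gauge terms. We obtain a
spectral representation of the solutions and an exact description of the Hill
surface, prove that the surface is convex, and replace the fit (\ref{fit}) by
a relation with a sharp remainder. As far as we know, the resolvent formula,
the spectral representation and the convexity are new. All statements refer to
the one--loop equations.

\section{Renormalisation group equations and the Hill surface in the NMSSM}

Let $h=(h_t,\lambda,\varkappa)$, $Y_j=h_j^2/(4\pi)^2$ and
$\tilde\alpha_i=g_i^2/(4\pi)^2$. At small $\tan\beta$ the equations are
\cite{NT}
\begin{equation}
\frac{dY_j}{dt}=Y_j\bigl(a_j(t)-(AY)_j\bigr),\qquad
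A=\begin{pmatrix}6&1&0\\3&4&2\\0&6&6\end{pmatrix},
\label{rge}
\end{equation}
\[
a_t=\tfrac{16}{3}\tilde\alpha_3+3\tilde\alpha_2+\tfrac{13}{15}\tilde\alpha_1,
\qquad a_\lambda=3\tilde\alpha_2+\tfrac35\tilde\alpha_1,\qquad a_\varkappa=0 .
\]
The electroweak scale corresponds to $t=t_0$. We set
$E_j(t)=\exp\int_0^ta_j$ and $F_j(t)=\int_0^tE_j$. We shall use only the
continuity of the $a_j$ on $[0,t_0]$ and, in Section 6, the inequalities
$0\le a_j\le a_t$. The results therefore hold for other gauge evolutions too.

Both directions of running are described by the system
\begin{equation}
\dot z_j=\epsilon\,k_j(s)\,e^{-(Az)_j},\qquad z(0)=0,
\label{z}
\end{equation}
with continuous $k_j\ge0$ and a dot denoting $d/ds$. For the evolution
downwards from $M_X$ we take
\begin{equation}
k_j(s)=Y_j(0)E_j(s).
\label{down}
\end{equation}
Then $Y_j(s)=\dot z_j$ at $\epsilon=1$, and a general $\epsilon$ rescales all
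initial values. For the evolution upwards we take
\begin{equation}
k_j(s)=Y_j(t_0)\,e_j(s),\qquad e_j(s)=E_j(t_0-s)/E_j(t_0),
\label{up}
\end{equation}
and put $w(s;\epsilon)=-z(s;-\epsilon)$, so that
\begin{equation}
\dot w_j=\epsilon\,k_j(s)\,e^{X_j},\qquad X=Aw,\qquad w(0)=0 .
\label{w}
\end{equation}
Now $Y_j(t_0-s)=\dot w_j$ at $\epsilon=1$.

For either choice of $k$, equation (\ref{w}) generates a formal series
$w=\sum_{n\ge1}\epsilon^nw^{(n)}(s)$. Its coefficients are iterated integrals
of the $k_j$, and they are nonnegative and nondecreasing in $s$. For
$\epsilon>0$ the series converges at $s$ if and only if the solution exists on
$[0,s]$. Indeed, a convergent series is a solution by monotone convergence.
Conversely, a solution dominates the Picard iterates started from zero, and
these dominate the partial sums. Since
$\frac{d}{ds}\max_jX_j\le\epsilon\max_j(Ak)_j\,e^{\max_jX_j}$, the radius of
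convergence is at least $1/\Lambda(s)$, where
\begin{equation}
\Lambda(s)=\int_0^s\max_j\,(Ak(s'))_j\,ds' .
\label{Lambda}
\end{equation}

Let $\mathcal D\subset\mathbb R^3$ be the set of values $h(t_0)$ for which the
solution extends to $t=0$. It is open and contains the origin. It is bounded,
because $\dot w_j\ge k_je^{A_{jj}w_j}$ at $\epsilon=1$. Reducing any $|h_j|$
keeps a point in $\mathcal D$. Hence
\begin{equation}
\mathcal D=\{\|h\|_H<1\},\qquad
\|h\|_H=\inf\{r>0:\ h/r\in\mathcal D\},
\label{H}
\end{equation}
and the Hill surface is $\|h\|_H=1$. We prove in Section 5 that $\|h\|_H$ is a
norm.

\section{Exact solution in the regime of strong Yukawa coupling}

We begin with the regime in which the gauge terms can be dropped. Here the
model can be arbitrary. For $n$ chiral superfields with
$W=\frac{4\pi}{6}y_{ijk}\Phi^i\Phi^j\Phi^k$, the one--loop equations are
\cite{MV}
\begin{equation}
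\frac{dy_{ijk}}{dt}=-\frac12\left(\gamma_{ip}y_{pjk}+\gamma_{jp}y_{ipk}
+\gamma_{kp}y_{ijp}\right),\qquad
\gamma_{ij}=\frac12\,y_{ipq}\bar y_{jpq}.
\label{y}
\end{equation}
As usual, $y(t)=g(t)^{\otimes3}y(0)$ with $dg/dt=-\frac12\gamma g$ and
$g(0)=1$. Define the positive matrix $Z$ by $\bar Z^{-1}=g^\dagger g$, where
the bar is complex conjugation. Define
$B:\mathbb C^n\to\mathbb C^n\otimes\mathbb C^n$ by
$B_{(pq),i}=y_{ipq}(0)/\sqrt2$. Substitution gives
\begin{equation}
\frac{dZ}{dt}=B^\dagger\bigl(\bar Z^{-1}\otimes\bar Z^{-1}\bigr)B,
\qquad Z(0)=1 .
\label{Z}
\end{equation}
Up to a unitary rotation of the fields,
$y(t)=(\bar Z^{-1/2})^{\otimes3}y(0)$. The solution of (\ref{y}) exists
exactly as long as (\ref{Z}) has a positive definite solution. Let $t=-t_L$ be
the Landau pole, that is, the left end of this interval.

We now construct operators $\Omega_d:\mathcal H_d\to\mathcal K_d$. Start from
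$\mathcal H_0=\mathbb C^n$, $\mathcal K_0=\{0\}$ and $\Omega_0=0$, and set
\begin{gather}
\mathcal K_{d+1}=L^2\bigl([0,1];\mathcal H_d\otimes\mathcal H_d\bigr),\nonumber\\
\mathcal H_{d+1}=\mathbb C^n\oplus L^2\bigl([0,1];\mathcal K_d\otimes\mathcal H_d\bigr)
\oplus L^2\bigl([0,1];\mathcal H_d\otimes\mathcal K_d\bigr),\nonumber\\
\Omega_{d+1}(v,\phi,\psi)(u)=Bv+\sqrt u\,(\Omega_d^T\otimes1)\phi(u)
+\sqrt{1-u}\,(1\otimes\Omega_d^T)\psi(u).
\label{Omega}
\end{gather}
Here $\Omega_d^T=\bar\Omega_d^{\,\dagger}$. The space $\mathbb C^n$ is embedded
in each $\mathcal H_d$ as the first summand, and we denote the embedding by
$\iota$. The term $Bv$ is regarded as a constant function of $u$. By induction
the spaces are nested, $\Omega_d$ is the compression of $\Omega_{d+1}$, and
$\Omega_d$ is \emph{linear} in $y(0)$.

\medskip\noindent
\textbf{Result A.} \emph{For every $y(0)$ the $\Omega_d$ are the compressions
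of a bounded operator $\Omega$, linear in $y(0)$, and}
\begin{equation}
Z^{-1}(t)=\iota^\dagger\bigl(1+t\,\Omega^\dagger\Omega\bigr)^{-1}\iota
\quad(t>-t_L),\qquad t_L=\|\Omega\|^{-2}.
\label{A}
\end{equation}

The derivation rests on the identity
\begin{equation}
t\int_0^1\frac{du}{1+t\,(ux+(1-u)x')}=\int_0^t\frac{dt'}{(1+t'x)(1+t'x')}\,.
\label{VA}
\end{equation}
Both sides equal $(x-x')^{-1}\ln[(1+tx)/(1+tx')]$. This is Feynman's
parametrisation, in the form used by Van Assche for Stieltjes transforms
\cite{VA}. The idea of encoding a nonlinear matrix equation in the Schur
complement of a self--similar operator is familiar from free probability
\cite{Le}.

Put $R_d(t)=\iota^\dagger(1+t\Omega_d^\dagger\Omega_d)^{-1}\iota$. Write
$\Omega_{d+1}=(B,C)$, where $C$ acts on $(\phi,\psi)$. Then
\[
CC^\dagger=u\,\Xi\otimes1+(1-u)\,1\otimes\Xi,\qquad
\Xi=\overline{\Omega_d^\dagger\Omega_d},
\]
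so that $\|C\|\le\|\Omega_d\|$. For real $t>-\|\Omega_d\|^{-2}$ the block
$1+tC^\dagger C$ of $1+t\Omega_{d+1}^\dagger\Omega_{d+1}$ is therefore positive
and invertible. Its Schur complement is
\begin{align}
Z_{d+1}(t)&=1+tB^\dagger(1+tCC^\dagger)^{-1}B\nonumber\\
&=1+\int_0^tB^\dagger\bigl(\bar R_d(t')\otimes\bar R_d(t')\bigr)B\,dt' .
\label{schur}
\end{align}
In the last step we applied (\ref{VA}) to the commuting operators
$\Xi\otimes1$ and $1\otimes\Xi$. Thus $1+t\Omega_{d+1}^\dagger\Omega_{d+1}$ is
positive and invertible if and only if $Z_{d+1}(t)>0$, and in that case
$R_{d+1}=Z_{d+1}^{-1}$.

Fix $0<s<t_L$. We claim that, for all $d$,
\begin{equation}
s\|\Omega_d\|^2<1,\qquad R_d\le Z^{-1}\ \text{ on }[-s,0].
\label{ind}
\end{equation}
For $d=0$ this holds because $Z\le1$ at negative $t$. Suppose that it holds
for $d$. Then $\bar R_d\otimes\bar R_d\le\bar Z^{-1}\otimes\bar Z^{-1}$, and
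comparison of (\ref{schur}) with (\ref{Z}) gives $Z_{d+1}\ge Z>0$ on $[-s,0]$.
This proves (\ref{ind}) for $d+1$.

It follows that $\sup_d\|\Omega_d\|^2\le1/t_L$. The $\Omega_d$ therefore define
a bounded operator $\Omega$ between the completions of $\bigcup\mathcal H_d$
and $\bigcup\mathcal K_d$, with $\|\Omega\|=\sup_d\|\Omega_d\|$. Both
$\Omega_d$ and $\Omega_d^\dagger$ converge strongly. Hence, for
$t>-\|\Omega\|^{-2}$, the matrices $R_d(t)$ converge to the positive matrix on
the right of (\ref{A}), and they are uniformly bounded on compact intervals.
Passing to the limit in (\ref{schur}) shows that the inverse of this matrix
solves (\ref{Z}) for all such $t$. In particular $t_L\ge\|\Omega\|^{-2}$, which
completes the proof.

Since $\Omega$ is linear in $y$ and $\|\Omega\|\ge\|B\|$, the quantity
\begin{equation}
\|y\|_L=\|\Omega(y)\|=t_L(y)^{-1/2}
\label{L}
\end{equation}
is a norm on the space of cubic superpotentials. For example, the Landau poles
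of two superpotentials and of their sum obey
\[
t_L(y+y')^{-1/2}\le t_L(y)^{-1/2}+t_L(y')^{-1/2}.
\]
The norm is invariant under unitary rotations of the fields. Averaging over a
compact group of such rotations therefore shows that removing all couplings
that break a given symmetry never lowers the Landau scale.

The system (\ref{y}) is autonomous, so $t_L(y(t))=t_L(y(0))+t$. Suppose next
that a gauge term $\frac12a(t)y_{ijk}$ common to all couplings is added. This
is the case for the $27^3$ couplings of $E_6$, or for the quark Yukawa matrices
with only QCD retained. The substitution $y=\sqrt E\,\tilde y(F)$, with
$E=\exp\int_0^t a$ and $F=\int_0^t E$, removes this term. We obtain
\begin{equation}
\|y(t)\|_L^2=\frac{E(t)\,\|y(0)\|_L^2}{1+F(t)\,\|y(0)\|_L^2}\,.
\label{exact}
\end{equation}
This is formula (\ref{one}) for any number of couplings and any flavour
structure. The allowed region is the convex ball $\|y\|_L^2<E/F$, and the Hill
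surface is its boundary.

In a general gauge theory $y$ splits into blocks $y_{abc}$, labelled by three
gauge representations, and each block has its own gauge term
$\frac12a_{abc}(t)y_{abc}$. Multiplying the blocks by numbers in $[0,1]$ cannot
increase $\|y\|_L$. Indeed, $Z$ is block diagonal by Schur's lemma, and each
$y_{abc}$ contributes a separate nonnegative term to (\ref{Z}). The induction
(\ref{ind}) thus applies to the reduced tensor with the original $Z$.

Let $a_-$ and $a_+$ be the smallest and the largest $a_{abc}$ among the nonzero
blocks. Over a short interval $\delta$ the full flow agrees, to first order,
with the flow (\ref{y}) followed by multiplication of the blocks by
$e^{a_{abc}\delta/2}$. The locally Lipschitz function $N=\|y\|_L^2$ therefore
satisfies $N(a_--N)\le dN/dt\le N(a_+-N)$ almost everywhere. Integrating, we
find that in every $\mathcal N=1$ theory
\begin{equation}
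\frac{E_-(t)N(0)}{1+F_-(t)N(0)}\le\|y(t)\|_L^2\le
\frac{E_+(t)N(0)}{1+F_+(t)N(0)}\qquad(t\ge0),
\label{sand}
\end{equation}
where $E_\pm$ and $F_\pm$ are built from $a_\pm$.

\section{Spectral representation; a determination of the Hill surface}

In the NMSSM the three gauge terms are different, and the construction above
does not give the exact solution. A spectral representation nevertheless
survives. For the solution of (\ref{z}) at a fixed $s$, define
\[
S_1=e^{-6z_t},\qquad S_2=e^{-3z_\lambda},\qquad
S_3=e^{-3(z_\lambda+z_\varkappa)} .
\]
With the choice (\ref{down}), at $s=t$ and $\epsilon=1$, we have
\begin{equation}
\begin{gathered}
Y_t=Y_t(0)E_t\,S_1S_2^{1/3},\qquad
Y_\lambda=Y_\lambda(0)E_\lambda\,S_1^{1/2}S_2^{2/3}S_3^{2/3},\\
Y_\varkappa=Y_\varkappa(0)\,S_3^2 .
\end{gathered}
\label{YS}
\end{equation}

\medskip\noindent
\textbf{Result B.} \emph{For any continuous $k_j\ge0$, the solution of
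(\ref{z}) exists for all complex $\epsilon$ off the negative axis. There are
probability measures $\mu_1,\mu_2,\mu_3$ on $[0,\Lambda(s)]$ such that}
\begin{equation}
S_i(\epsilon)=\int\frac{d\mu_i(x)}{1+\epsilon x}\,.
\label{B}
\end{equation}

When only $h_t$ is nonzero, $\mu_1$ is a point mass and (\ref{one}) is
recovered.

For $\epsilon>0$ existence follows from $0\le\dot z_j\le\epsilon k_j$. Now let
$\theta=\arg\epsilon\in(0,\pi)$, and put
\[
\sigma=\theta^{-1}\operatorname{Im}z,\qquad \delta_j=1-(A\sigma)_j .
\]
The phase of $\dot z_j$ is $\theta\delta_j$. Hence
\begin{equation}
\dot\sigma_j=r_j\delta_j,\qquad
r_j=|\dot z_j|\,\frac{\sin\theta\delta_j}{\theta\delta_j}\,.
\label{phase}
\end{equation}
Consider the convex polytope $\Pi$ defined by
\begin{equation}
0\le\sigma_t\le\tfrac16,\qquad 0\le\sigma_\lambda\le\tfrac13,\qquad
|\sigma_\varkappa|\le\tfrac16,\qquad
0\le\sigma_\lambda+\sigma_\varkappa\le\tfrac13 .
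\label{Pi}
\end{equation}
Let $P_j$ be the affine map that changes only $\sigma_j$, in such a way that
$\delta_j$ vanishes. We check in the Appendix that $|\delta_j|\le1$ on $\Pi$
and that $P_j\Pi\subset\Pi$. The first property gives $r_j\ge0$ in a
neighbourhood of $\Pi$. Equation (\ref{phase}) can be written as
\[
\dot\sigma=\sum_jr_jA_{jj}\,(P_j\sigma-\sigma).
\]
Regard the $r_j$ as given functions of $s$. A small Euler step is then a convex
combination of $\sigma$ and the points $P_j\sigma$, so it stays in $\Pi$. Since
$\sigma(0)=0\in\Pi$, the solution stays in $\Pi$ as long as it exists.

It remains to bound $\operatorname{Re}z$. With $\nu=(9,3,1)$ the matrix
$\nu_jA_{jl}$ is symmetric. The function
$V=\frac12\sum\nu_jA_{jl}\sigma_j\sigma_l-\sum\nu_j\sigma_j$ then satisfies
$\dot V=-\sum\nu_jr_j\delta_j^2$. As $V$ is bounded on $\Pi$, each integral
$\int r_j\delta_j^2\,ds$ is bounded. Whenever $\operatorname{Re}\dot z_j<0$ we
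have $\pi/2<|\theta\delta_j|\le\theta$, and therefore
\[
r_j\delta_j^2\ge\frac{\pi\sin\theta}{2\theta^2}\,|\dot z_j| .
\]
Thus $\operatorname{Re}z_j$ is bounded below. The entries of $A$ are
nonnegative, so (\ref{z}) now bounds $|\dot z_j|$, and the solution cannot blow
up. The lower half--plane follows by conjugation.

The functions $1/S_i$ are consequently holomorphic in the cut plane, positive
for $\epsilon>0$ and equal to 1 at the origin. By (\ref{Pi}), their phases lie
in $[0,\theta]$ in the upper half--plane. We now use a standard theorem
(\cite{SSV}, Theorems 6.2 and 7.3). If $f$ is holomorphic off $(-\infty,0]$,
positive on $(0,\infty)$, has a finite limit at $0+$, and has
$\operatorname{Im}f\ge0$ in the upper half--plane, then
\[
\frac1{f(\epsilon)}=\frac{c_1}{\epsilon}+c_0
+\int_{(0,\infty)}\frac{d\omega(\xi)}{\epsilon+\xi}
\]
with $c_0,c_1\ge0$ and a positive measure $\omega$. By (\ref{Lambda}), $S_i$ is
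holomorphic for $|\epsilon|<1/\Lambda$. Hence $c_1=0$ and $\omega$ vanishes on
$(0,1/\Lambda)$. The substitution $x=1/\xi$ gives (\ref{B}), with $c_0$ as an
atom at $x=0$. This proves Result B.

The moments $m_n=\int x^nd\mu_i$ are the Taylor coefficients of
\begin{equation}
S_1(-\epsilon)=e^{6w_t},\qquad S_2(-\epsilon)=e^{3w_\lambda},\qquad
S_3(-\epsilon)=e^{3(w_\lambda+w_\varkappa)} .
\label{mom}
\end{equation}
They are homogeneous polynomials of degree $n$ in the boundary values of the
$Y_j$, and their coefficients are iterated integrals of the gauge factors.

To find the Hill surface we take the upward choice (\ref{up}) and $s=t_0$. By
Section 2, the series for $w$ has radius of convergence $\|h\|_H^{-2}$. Its
coefficients are nonnegative, so this is also the smallest of the radii of the
three series (\ref{mom}). Therefore
\begin{equation}
\|h\|_H^2=\max_{i=1,2,3}\ \sup\operatorname{supp}\mu_i .
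\label{edge}
\end{equation}
A compactly supported measure has no support above 1 if and only if
$\int(1-x)p(x)^2d\mu\ge0$ for all real polynomials $p$. It follows that
\emph{$\|h\|_H\le1$ if and only if the Hankel matrices
\begin{equation}
\bigl(m_{a+b}-m_{a+b+1}\bigr)_{a,b=0}^{n}
\label{hankel}
\end{equation}
of all three measures are positive semidefinite for every $n$.}

At each order these are explicit polynomial inequalities in the low--energy
couplings. They define a decreasing sequence of regions whose intersection is
exactly the closure of $\mathcal D$. As a simple example of (\ref{edge}), the
ratio $m_2/m_1$ for $\mu_1$ gives, when $h_t\ne0$,
\[
6f_t(t_0)\,Y_t+\frac{\int_0^{t_0}e_tf_\lambda\,ds}{f_t(t_0)}\,Y_\lambda
\le\|h\|_H^2,\qquad f_j(s)=\int_0^se_j .
\]
A relation of this form appears in \cite{AM} as a linearised approximation.
Here it is an exact inequality.

\section{Convexity of the Hill surface}

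In this section we use (\ref{w}) with $\epsilon=1$ and
$k_j=h_j^2e_j(s)/(4\pi)^2$, where $h$ denotes the low--energy couplings.

We first take $\varkappa=0$. The variables $U_j=e^{-A_{jj}w_j}$, which are
those of \cite{AM}, satisfy
\[
U_j(s)=1-A_{jj}\int_0^sk_j\prod_{l\ne j}U_l^{-A_{jl}/A_{ll}}\,ds' .
\]
Suppose that
\begin{equation}
\sum_{l\ne j}A_{jl}/A_{ll}\le1\quad\text{for all }j .
\label{easy}
\end{equation}
Then the integrand is jointly convex in $(h_j,U)$ and nonincreasing in $U$. On
a segment joining two allowed points, the iterates started from $U=1$ are thus
concave in $h$. They decrease with the order of iteration, and at the two ends
they stay above the exact solutions. They are therefore bounded away from zero
on the whole segment and converge to a solution. So the allowed region is
convex.

Condition (\ref{easy}) holds at $\varkappa=0$. It also holds for the $t$, $b$,
$\tau$ system of the MSSM at any $\tan\beta$, where the three sums are $1/6$,
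$5/12$ and $1/2$. It fails when $\varkappa\ne0$, because
$A_{\varkappa\lambda}/A_{\lambda\lambda}=3/2$. The full system needs a finer
argument.

\medskip\noindent
\textbf{Result C.} \emph{The region $\mathcal D$ is convex, so $\|h\|_H$ is a
norm. For any finite bounds $|h_j(0)|\le H_j$ at the scale $M_X$, the
corresponding set of low--energy couplings is also convex.}
\medskip

Let $h$ move with constant velocity along a straight line, and let a prime
denote the derivative along it. Write $Y_j=\dot w_j$ for the running couplings,
and put
\[
\phi=w'=(\xi,\eta,\zeta),\qquad b=X'=A\phi,\qquad v_j=2h_j'/h_j+b_j .
\]
For the moment assume that no $h_j$ vanishes. Differentiating (\ref{w}) gives
\begin{equation}
\dot\phi_j=Y_jv_j,\qquad
\dot X_k''=\sum_jA_{kj}Y_j\Bigl(v_j^2-\tfrac12(v_j-b_j)^2+X_j''\Bigr).
\label{var}
\end{equation}
Introduce the quadratic forms
\begin{equation}
\begin{gathered}
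Q_t=36\xi^2,\qquad Q_\varkappa=36\zeta^2,\\
Q_\lambda=27\xi^2+16\eta^2+20\zeta^2-18\xi\eta-12\xi\zeta+8\eta\zeta ,
\end{gathered}
\label{Q}
\end{equation}
and the functions $D_k=X_k''-\frac12b_k^2-\frac12Q_k(\phi)$. Note that
$\partial Q_k/\partial\phi_j=0$ whenever $A_{kj}=0$. From (\ref{var}) we obtain
\begin{equation}
\dot D_k=\sum_{j:\,A_{kj}\ne0}A_{kj}Y_j\Bigl[D_j+\tfrac12(v_j+\ell_{jk})^2
+\tfrac12\bigl(Q_j-\ell_{jk}^2\bigr)\Bigr],
\label{D}
\end{equation}
where
\[
\ell_{jk}=b_j-b_k-\frac1{2A_{kj}}\frac{\partial Q_k}{\partial\phi_j}\,.
\]
In the Appendix we show that $Q_j\ge\ell_{jk}^2$ in all seven cases. Thus
(\ref{D}) is a linear system for $D$ with nonnegative coefficients and
nonnegative sources. Since $D(0)=0$, we have $D_k\ge0$. By continuity this also
holds where some $h_j$ vanishes. As $Q_k\ge0$, we conclude that
\begin{equation}
X_k''\ge\tfrac12(X_k')^2 .
\label{conc}
\end{equation}
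In other words, wherever the solution exists, $X_k$ is convex in $h$ and
$e^{-X_k/2}$ is concave.

Take a segment with both ends in $\mathcal D$. Let $s_*\le t_0$ be the supremum
of those $s$ up to which the solution exists for every point of the segment.
For $s<s_*$, convexity bounds $X_k$ by its values at the two ends at $s=t_0$.
This bounds $w$ uniformly. All the solutions therefore extend to $s_*$, and
beyond it if $s_*<t_0$. Hence $s_*=t_0$ and the segment lies in $\mathcal D$. A
bounded open convex set that is symmetric about the origin is the unit ball of
a norm.

Finally, the condition $|h_j(0)|\le H_j$ reads
\[
|h_j|\le H_j\sqrt{E_j(t_0)}\;e^{-X_j(t_0)/2}.
\]
Its left side is convex in $h$ and its right side is concave, so it defines a
convex set. This proves Result C.

The second part of the result involves no infinite couplings, and applies with
any chosen perturbativity bound. In particular, the upper limit on
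$\lambda(t_0)$, which controls the bound on the lightest Higgs mass, is a
concave function of $h_t(t_0)$ and $\varkappa(t_0)$. The convex hull of any
allowed points is allowed, which complements the outer bounds (\ref{hankel}).
Every supporting plane of the Hill surface, for instance one through the
quasi--fixed point, gives an inequality linear in $(h_t,\lambda,\varkappa)$
that holds for all initial conditions.

\section{Attraction of the solutions to the Hill surface}

The quantity $\|h(t_0)\|_H^2$ is homogeneous of degree one in the $\rho_j$,
like the left side of (\ref{fit}). It is the exact combination that loses its
dependence on the initial conditions. Put
\[
M_-=\max_jA_{jj}Y_j(0),\qquad M_+=\max_j\,(AY(0))_j ,
\]
so that $M_-\le M_+\le\frac52M_-$.

\medskip\noindent
\textbf{Result D.} \emph{For all initial conditions,}
\begin{equation}
\frac1{1+F_t(t_0)M_+}\le1-\|h(t_0)\|_H^2\le\frac1{1+t_0M_-}\,.
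\label{rate}
\end{equation}

The left bound is attained when only $h_t$ is nonzero, and the right bound when
only $\varkappa$ is nonzero.

To prove (\ref{rate}) for $h\ne0$, multiply the low--energy $Y_j$ by
$\epsilon$, with $1\le\epsilon<\|h\|_H^{-2}$, and run upwards. The derivative
$\chi=\partial w/\partial\ln\epsilon$ and the running couplings obey
\[
\dot\chi_j=Y_j\bigl(1+(A\chi)_j\bigr),\qquad
\dot Y_j=Y_j\bigl((AY)_j-a_j\bigr).
\]
For any scalar function $c(s)$ with $c(0)=0$, the difference $\chi-cY$ vanishes
at $s=0$. It satisfies a linear system with nonnegative coefficients and with
sources $Y_j(1-\dot c+a_jc)$. For $c=s$ the sources are nonnegative. For the
solution of $\dot c=1+a_tc$ they are nonpositive, and this solution has
$c(t_0)=F_t(t_0)$. Hence, with $Y_j(0)$ the rescaled solution at the scale
$M_X$,
\[
t_0Y_j(0)\le\chi_j(t_0)\le F_t(t_0)Y_j(0).
\]
Since $dY_j(0)/d\ln\epsilon=Y_j(0)\bigl(1+(A\chi(t_0))_j\bigr)$, it follows
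that, almost everywhere,
\[
\frac{dM_-}{d\ln\epsilon}\ge M_-(1+t_0M_-),\qquad
\frac{dM_+}{d\ln\epsilon}\le M_+\bigl(1+F_t(t_0)M_+\bigr).
\]
Thus $t_0M_-/(1+t_0M_-)$ grows at least in proportion to $\epsilon$, and
$F_tM_+/(1+F_tM_+)$ at most in proportion to $\epsilon$. Both ratios tend to 1
as $\epsilon\to\|h\|_H^{-2}$. Otherwise $Y(0)$ would have a finite limit, and a
point of the Hill surface would belong to $\mathcal D$. Comparison with the
values at $\epsilon=1$ gives (\ref{rate}).

The distance to the surface is therefore of exact order $1/\max_jY_j(0)$. In
\cite{NT} a correction of order $1/Y_t(0)$ was inferred from the approximate
solution at fixed ratios of the couplings. The bound (\ref{rate}) holds for the
true solution, and a single large coupling suffices. For example, take
$t_0=65.6$ and $h_t^2(0)\ge10$. Then $t_0M_->24.9$, so $\|h(t_0)\|_H>0.98$ for
all values of $\lambda(0)$ and $\varkappa(0)$.

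\section{Approximate solutions with controlled error}

Return to the downward choice (\ref{down}), with $s=t$ and $\epsilon=1$. Let
$\mu^{[n]}$ be the $n$--point Gaussian quadrature of a measure $\mu=\mu_i$, or
$\mu$ itself if its support has at most $n$ points. It is a positive measure
with the same moments $m_0,\dots,m_{2n-1}$. The corresponding integral
$S^{[n]}$ in (\ref{B}) is the Pad\'e approximant $[n-1/n]$ of $S$
\cite{BGM}. At the lowest order,
\[
\frac1{S_1^{[1]}}=1+6Y_t(0)F_t,\qquad
\frac1{S_2^{[1]}}=1+3Y_\lambda(0)F_\lambda,
\]
\[
\frac1{S_3^{[1]}}=1+3Y_\lambda(0)F_\lambda+3Y_\varkappa(0)\,t .
\]

Result B makes the classical error estimate available. If $p$ is a real
polynomial of degree at most $n$ with $p(-1)=1$, then $(1-p^2)/(1+x)$ is a
polynomial of degree below $2n$. Therefore
\[
S-S^{[n]}=\int\frac{p(x)^2}{1+x}\,\bigl(d\mu-d\mu^{[n]}\bigr).
\]
Choosing $p$ to vanish at the nodes gives $S\ge S^{[n]}$. Choosing the
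Chebyshev polynomial $p=T_n(1-2x/\Lambda)/T_n(1+2/\Lambda)$ gives
$S-S^{[n]}\le4\Delta^{2n}S$, where
\[
\Delta=\frac{\sqrt{1+\Lambda(t)}-1}{\sqrt{1+\Lambda(t)}+1}<1 .
\]
Let $Y_j^{[n]}$ be the result of inserting the $S_i^{[n]}$ into (\ref{YS}). The
exponents there are positive, and in each formula their sum is at most 2. Hence
\begin{equation}
\bigl(1-8\Delta^{2n}\bigr)\,Y_j(t)\le Y_j^{[n]}(t)\le Y_j(t).
\label{pade}
\end{equation}
This holds for all three couplings and all finite initial values. Unlike the
approximation of \cite{NT}, the scheme can be improved to any accuracy, and it
needs no smallness condition. The rate deteriorates as $Y_j(0)$ grows, and we
do not claim that it is faster in practice than the iteration of \cite{AM}.

\section{Conclusion}

The one--loop equations of an arbitrary cubic superpotential, without gauge
terms, are solved by the resolvent (\ref{A}). The inverse square root of the
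logarithmic distance to the Landau pole is a norm of the Yukawa tensor. With a
common gauge term this norm obeys the single--coupling formula (\ref{exact}),
and in any gauge theory it obeys the bounds (\ref{sand}).

For the NMSSM at small $\tan\beta$ the gauge terms have been included exactly.
The Hill surface is convex and is determined by the Hankel conditions
(\ref{hankel}). The fitted relation (\ref{fit}) is replaced by
$\|h(t_0)\|_H=1$, with the sharp remainder (\ref{rate}). The running couplings
have the spectral form (\ref{YS}), (\ref{B}), which yields the convergent
approximations (\ref{pade}).

We have not recomputed the coordinates of the quasi--fixed point on the
surface. Convexity and the spectral representation remain unproved for the
NMSSM at large $\tan\beta$ with its unequal gauge terms. In that case the
present results give only the bounds (\ref{sand}).

\section*{Appendix}

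{\bfseries The polytope $\Pi$.} On the set (\ref{Pi}) we have
\begin{align*}
(A\sigma)_t&=6\sigma_t+\sigma_\lambda\in[0,\tfrac43],\\
(A\sigma)_\lambda&=3\sigma_t+2\sigma_\lambda
+2(\sigma_\lambda+\sigma_\varkappa)\in[0,\tfrac{11}6],\\
(A\sigma)_\varkappa&=6(\sigma_\lambda+\sigma_\varkappa)\in[0,2],
\end{align*}
so that $|\delta_j|\le1$. The three maps act as follows.
\begin{itemize}
\item $P_t$ replaces $\sigma_t$ by $(1-\sigma_\lambda)/6\in[\frac19,\frac16]$.
\item $P_\lambda$ replaces $\sigma_\lambda$ by
$(1-3\sigma_t-2\sigma_\varkappa)/4\in[\frac1{24},\frac13]$. The new value of
$\sigma_\lambda+\sigma_\varkappa$ is
$(1-3\sigma_t+2\sigma_\varkappa)/4\in[\frac1{24},\frac13]$.
\item $P_\varkappa$ replaces $\sigma_\varkappa$ by
$\frac16-\sigma_\lambda\in[-\frac16,\frac16]$. The new value of
$\sigma_\lambda+\sigma_\varkappa$ is $\frac16$.
\end{itemize}
In each case the image lies in $\Pi$.

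\medskip\noindent
{\bfseries The inequalities $Q_j\ge\ell_{jk}^2$.} We have $b_t=6\xi+\eta$,
$b_\lambda=3\xi+4\eta+2\zeta$ and $b_\varkappa=6\eta+6\zeta$. From (\ref{Q}),
\[
\ell_{tt}=\ell_{t\lambda}=-6\xi,\qquad
\ell_{\varkappa\varkappa}=\ell_{\varkappa\lambda}=-6\zeta ,
\]
so equality holds in these four cases. The other three forms are
\[
\ell_{\lambda t}=-3\xi+3\eta+2\zeta,\qquad
\ell_{\lambda\varkappa}=3\xi-2\eta-4\zeta,\qquad
\ell_{\lambda\lambda}=\tfrac94\xi-4\eta-\zeta .
\]
For them,
\begin{align*}
Q_\lambda-\ell_{\lambda t}^2&=18\xi^2+6\eta^2+12\zeta^2+(\eta-2\zeta)^2,\\
Q_\lambda-\ell_{\lambda\varkappa}^2&=(3\xi-2\eta+2\zeta)^2+(3\xi+\eta)^2+7\eta^2,\\
Q_\lambda-\ell_{\lambda\lambda}^2&=\bigl(\tfrac{15}4\xi-\zeta\bigr)^2
+\tfrac{63}8\xi^2+18\zeta^2 .
\end{align*}

\begin{thebibliography}{99}
\bibitem{Hill} C.~T.~Hill, Phys. Rev. D {\bf 24} (1981) 691.
\bibitem{NT} R.~B.~Nevzorov and M.~A.~Trusov, \emph{Infrared quasi--fixed
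solutions in the NMSSM}, hep-ph/0110363.
\bibitem{AM} G.~Auberson and G.~Moultaka, Eur. Phys. J. C {\bf 12} (2000) 331,
hep-ph/9907204.
\bibitem{KM} D.~Kazakov and G.~Moultaka, Nucl. Phys. B {\bf 577} (2000) 121,
hep-ph/9912271.
\bibitem{MMR} Y.~Mambrini, G.~Moultaka and M.~Rausch de Traubenberg,
hep-ph/0101237.
\bibitem{MM} Y.~Mambrini and G.~Moultaka, hep-ph/0112353.
\bibitem{ZZ} E.~C.~Zeeman and M.~L.~Zeeman, in Lecture Notes in Pure and Appl.
Math. {\bf 152} (Dekker, 1994), p.~353.
\bibitem{Ba} S.~Baigent, Proc. Edinburgh Math. Soc. {\bf 55} (2012) 53.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys. Rev. D {\bf 50} (1994) 2282.
\bibitem{VA} W.~Van Assche, Sankhy\=a A {\bf 49} (1987) 207.
\bibitem{Le} F.~Lehner, Amer. J. Math. {\bf 121} (1999) 453.
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein
Functions}, 2nd ed. (de Gruyter, 2012).
\bibitem{BGM} G.~A.~Baker and P.~Graves-Morris, \emph{Pad\'e Approximants},
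2nd ed. (Cambridge University Press, 1996), Ch.~5.
\end{thebibliography}

\end{document}
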